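\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title[Extinction threshold in random environment]{The extinction threshold for reaction-diffusion with competition in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the transition between survival and extinction for branching random walks with logistic competition in an i.i.d.\ environment on $\Z^d$, $d\ge2$, when the carrying capacity $K$ is large. Up to logarithmic corrections, the critical death rate is the energy above which the Anderson Hamiltonian has $K^{-d}$ states per site. Equivalently, it is the quenched growth rate of the linear model at time $K$. We only assume a stretched exponential moment of the branching rate, and we obtain explicit asymptotics for Weibull, double exponential and Bernoulli laws. We also show that over a wide range of subcritical death rates the invasion speed is exponentially small in the distance between the favourable islands.
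\end{abstract}

\maketitle

\section{Introduction}

We determine when branching random walks in a random environment survive, once the particles have to compete with each other. Particles on $\Z^d$ jump to each neighbouring site at rate $\kappa$, split in two at rate $v(x)$ when they are at $x$, and die at rate $\beta$. The rates $v(x)$ are i.i.d. In addition, each particle dies at rate $1/K$ for every other particle on its site, so that a site supports a population of order $K$.

Without competition, the mean progeny at time $t$ of a particle started at $x$ is $e^{-\beta t}m(x,t)$, where $m$ solves the parabolic Anderson equation
\begin{equation}\label{pam}
\frac{\partial m}{\partial t}=\kappa\Delta m+vm,\qquad m(\cdot,0)=1 .
\end{equation}
The growth of $m$ is produced by rare islands on which $\kappa\Delta+v$ has a large local eigenvalue \cite{gm,bk}. Ben Arous, Molchanov and Ram\'\i rez \cite{bmr07,bmr17} studied the average of $m$ over a box of size $L$. It moves from quenched to annealed behaviour as $L$ grows. For Weibull rates they obtained stable fluctuations in between, normalized by a scaling function which is the level of the best islands in the box.

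In this linear theory $L$ is chosen by the observer, and one island with eigenvalue above $\beta$ is enough for survival. Thus the critical death rate is $v_*:=\operatorname{ess\,sup}v(0)$, which is infinite for Weibull rates. With competition, however weak, the population of a single island eventually dies. Islands then have to recolonize each other, and one would like to know which part of the Anderson spectrum decides whether they succeed.

Our main result is that the interacting system selects the box size $L\approx K$. Its critical death rate is the level of the best islands in a box of that size. The reason is that an island stays populated for a time which is exponential in $K$, while the time it needs to send a particle to distance $L$ is exponential in $L$.

A balance of this kind was suggested heuristically by Shnerb, Bettelheim, Louzoun, Agam and Solomon \cite{sblas}, following the eigenfunction picture of Nelson and Shnerb \cite{ns}. Missel and Dahmen \cite{md} predicted transport by hopping between sparse oases. The closest rigorous results concern the contact process. In a random environment they give sufficient conditions for extinction or survival \cite{bds,liggett,klein}. In a homogeneous environment, Bramson, Durrett and Swindle \cite{crab} showed that the critical point of the long range process approaches its mean field value at a polynomial rate. We know of no earlier result which identifies the critical point of a disordered system of this type with a spectral quantity. We find that for Bernoulli rates the mean field value is approached only logarithmically, with the Lifshitz constant.

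For extinction we use a multiscale scheme of the type of Klein \cite{klein}. The comparison inequalities which feed it are variants of the subadditivity used by Athreya and Swart \cite{as} for the homogeneous version of our model. The main point is to pay only for the islands. We switch off births on them for a short time, which makes the operator uniformly subcritical, and we bound the cost of this change of measure by $K$ times their number, up to logarithms. For survival we use a block construction along a chain of islands. We do not determine the powers of $\log K$ in our estimates, and we prove survival only for $d\ge 2$.

The results are stated in Section 2. Section 3 contains the spectral estimates and Section 4 the comparison inequalities. Extinction is treated in Section 5 and survival in Section 6. The theorems and their corollaries are deduced in Section 7. Appendix A relates the density of states to equation (\ref{pam}).

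\section{Notations and results}

Let $v=\{v(x):x\in\Z^d\}$ be i.i.d.\ and non-negative, with law $\mu$ and expectation $\langle\cdot\rangle$. We assume that $v_*>0$ and that
\begin{equation}\label{tail}
\big\langle \exp\big(v(0)^\theta\big)\big\rangle<\infty\qquad\text{for some }\theta>0 .
\end{equation}
No regularity of the law is required. Fix $\kappa>0$. For $\beta\ge0$ and an integer $K\ge1$, let $\eta_t$ be the following Markov process on finite particle configurations. If there are $n$ particles at $x$, then one of them moves to a given neighbour at rate $\kappa n$, one is added at rate $v(x)n$, and one is removed at rate
$$\beta n+\frac{n(n-1)}{K}.$$
The process does not explode, since the solution of (\ref{pam}) is $\mu$-a.s.\ finite. For fixed $v$ we write $\PP_\eta$ for its law started from $\eta$, and $\PP_x$ when it starts from one particle at $x$. Put
$$\beta_c(K):=\sup\{\beta\ge0:\ \PP_0(\eta_t\neq0\text{ for all }t)>0\}.$$
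This number does not depend on the starting site, so by ergodicity it is $\mu$-a.s.\ constant. By monotonicity, survival is possible for $\beta<\beta_c(K)$ and impossible for $\beta>\beta_c(K)$.

Let $\|\cdot\|$ be the sup norm and $B(x,r):=\{y\in\Z^d:\|y-x\|<r\}$. For a finite set $D$, let $\partial D$ be its outer boundary. Let $\lambda_0(D,w)$ be the largest eigenvalue of $\kappa\Delta+w$ on $D$ with Dirichlet boundary conditions, where $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, and let $\lambda_0(D):=\lambda_0(D,v)$. The upper tail of the integrated density of states is
$$N(E):=\lim_{r\to\infty}\frac{\#\{\text{eigenvalues of $\kappa\Delta+v$ on $B(0,r)$ larger than }E\}}{|B(0,r)|}.$$
This limit exists a.s., is not random, and is continuous in $E$ \cite{cl,ds}. For $L>1$ we define the {\it scaling function}
$$h(L):=\min\{E:\ N(E)\le L^{-d}\}.$$
It is non-decreasing and $N(h(L))=L^{-d}$. It is the analogue, for a general law, of the scaling function of \cite{bmr17}.

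\begin{theorem}\label{th1}
Let $d\ge2$. For every $A>0$ there is a constant $C$ such that, for all large $K$,
$$h\big(K(\log K)^{-C}\big)-(\log K)^{-A}\ \le\ \beta_c(K)\ \le\ h\big(K(\log K)^{C}\big)+(\log K)^{-A}.$$
The upper bound also holds for $d=1$.
\end{theorem}

In particular $\beta_c(K)$ is finite even when $v_*=\infty$. The theorem can be rephrased in terms of the quenched growth rate $q(t):=t^{-1}\log m(0,t)$.

\begin{corollary}\label{co1}
Let $d\ge2$. For every $A>0$ there is a constant $C$ such that, $\mu$-a.s.\ for all large $K$,
$$q\big(K(\log K)^{-C}\big)-(\log K)^{-A}\ \le\ \beta_c(K)\ \le\ q\big(K(\log K)^{C}\big)+(\log K)^{-A}.$$
\end{corollary}

The known almost sure asymptotics of (\ref{pam}) therefore become asymptotics of the critical point of the interacting system.

\begin{corollary}\label{co2}
Let $d\ge2$ and $K\to\infty$.
\begin{itemize}
\item[(i)] If $\mu(v(0)>y)=\exp(-y^\rho/\rho)$ with $\rho>1$, then
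$$\beta_c(K)=(\rho d\log K)^{1/\rho}-2d\kappa+o(1).$$
\item[(ii)] If $v(0)$ has a continuous law and $\mu(v(0)>y)=\exp(-e^{y/\varrho})$ for large $y$, then
$$\beta_c(K)=\varrho\log(d\log K)-\chi+o(1),$$
where $\chi:=\inf\{-\kappa(f,\Delta f)-\varrho\sum_xf(x)^2\log f(x)^2:\ \|f\|_2=1\}$.
\item[(iii)] If $v_*<\infty$ and $\mu(v(0)=v_*)=p\in(0,1)$, then
$$\beta_c(K)=v_*-(1+o(1))\,\kappa\lambda_d\left(\frac{\omega_d\log(1/p)}{d\log K}\right)^{2/d},$$
where $\omega_d$ and $\lambda_d$ are the volume and the principal Dirichlet eigenvalue of the unit ball of $\mathbb R^d$.
\end{itemize}
\end{corollary}

Our second theorem describes the invasion when the islands are at distance $L$ from each other, with $L$ smaller than $K$. Let $\mathcal R_t$ be the largest norm of a site visited before time $t$.

\begin{theorem}\label{th2}
Let $d\ge2$. For every $A>0$ there is a constant $C$ such that the following holds for all large $K$, all $L$ with $(\log K)^C\le L\le K(\log K)^{-C}$, and $\mu$-a.e.\ $v$.
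\begin{itemize}
\item[(i)] If $\beta\le h(L)-(\log K)^{-A}$, then with positive $\PP_0$-probability
$$\liminf_{t\to\infty}\mathcal R_t/t\ \ge\ \exp\big(-L(\log K)^{C}\big).$$
\item[(ii)] If $\beta\ge h(L)+(\log K)^{-A}$, then $\PP_0$-a.s.
$$\limsup_{t\to\infty}\mathcal R_t/t\ \le\ \exp\big(-L(\log K)^{-C}\big).$$
\end{itemize}
\end{theorem}

For example, for Weibull rates $h(L)=(\rho d\log L)^{1/\rho}+O(1)$, by Lemma \ref{ims} below with $\ell=1$. Take $\beta=(\gamma\rho d\log K)^{1/\rho}$ and $K$ large. If $\gamma>1$ the population dies out. If $0<\gamma<1$ it survives with positive probability, and invades at speed $\exp(-K^{\gamma+o(1)})$.

From now on $A$ is fixed. Constants $C,C_1$ depend only on $d,\kappa,\mu,\theta,A$, and $K$ is large in terms of these. We set
\begin{equation}\label{epsl}
c_0:=d\kappa\pi^2,\qquad \eps:=\tfrac13(\log K)^{-A},\qquad \ell:=\big\lceil (c_0/\eps)^{1/2}\big\rceil,
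\end{equation}
so that $c_0\ell^{-2}\le\eps$.

\section{High islands of the Schr\"odinger operator}

The two estimates of this section are standard in form. They are the IMS localization formula and the Combes--Thomas bound. In the first one $\ell\ge1$ is an arbitrary integer. Given $E\ge0$, we call a site $x$ {\it high} if $\lambda_0(B(x,\ell))>E$, and we denote by $p_\ell(E)$ the probability of this event.

\begin{lemma}\label{ims}
\begin{itemize}
\item[(i)] If $D$ is finite and $0\le w\le v$ vanishes at every high site of $D$, then $\lambda_0(D,w)\le E+c_0\ell^{-2}$.
\item[(ii)] $N(E+c_0\ell^{-2})\le p_\ell(E)\le(2\ell)^dN(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Part (i).} Let $\varphi(x)$ be proportional to $\prod_i\sin(\pi x_i/(\ell+1))$ on $\{1,\dots,\ell\}^d$, zero elsewhere, with $\|\varphi\|_2=1$. Put $\varphi_z:=\varphi(\cdot-z)$. Then $\sum_z\varphi_z^2=1$, and $\sum_z\varphi_z(x)\varphi_z(y)=\cos(\pi/(\ell+1))$ for $x\sim y$. Hence, for $H=\kappa\Delta+w$ and $f$ supported in $D$,
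$$(f,Hf)\le\sum_z(\varphi_zf,H\varphi_zf)+c_0\ell^{-2}\|f\|_2^2 .$$
If the support of $\varphi_zf$ contains a site $y$ which is not high, then it lies in $B(y,\ell)$. Otherwise $w$ vanishes on it. In both cases $(\varphi_zf,H\varphi_zf)\le E\|\varphi_zf\|_2^2$. Summing over $z$ proves (i).

{\it Part (ii).} Apply (i), with $w=v$, to the set of sites of $B(0,r)$ which are not high. By the min-max principle, the number of eigenvalues in $B(0,r)$ above $E+c_0\ell^{-2}$ is at most the number of high sites in $B(0,r)$. This gives the first inequality. The boxes $B(x,\ell)$, $x\in2\ell\Z^d$, are disjoint and not adjacent. By min-max again, each of them which lies in $B(0,r)$ and has $x$ high contributes one eigenvalue above $E$. This gives the second inequality.
\end{proof}

For $0\le E<v_*$ we have $p_\ell(E)>0$ when $\ell$ is large, so $N(E)>0$. In particular $h(L)$ is bounded below by a positive constant for large $L$. We now return to the values (\ref{epsl}).

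\begin{lemma}\label{ct}
If $\lambda_0(D,w)\le\beta-\eps$, the kernel of $e^{t(\kappa\Delta+w-\beta)}$ on $D$ satisfies
$$k_t(x,y)\le e^{-\eps t/2-\eps\|x-y\|}.$$
\end{lemma}

\begin{proof}
Conjugating $\kappa\Delta+w-\beta$ by $e^{\eps\|\cdot-y\|}$ raises its quadratic form by at most $2d\kappa(\cosh\eps-1)\le\eps/2$. So the conjugated semigroup has norm at most $e^{-\eps t/2}$. Its $(x,y)$ entry is $e^{\eps\|x-y\|}k_t(x,y)$.
\end{proof}

\section{Comparison inequalities}

For a finite set $D$, let $\eta^D_t$ be the process in which particles are removed when they jump out of $D$, and let $\tau_D$ be the first time this happens. By the basic coupling, $\eta^D$ increases with $D$, with the initial configuration and with the birth rates. It decreases if further deaths are added at adapted rates.

Fix a discount rate $\sigma\ge0$. For $x\in D$ and $f\ge0$, put
$$G_Df(x):=\EE_x\int_0^\infty e^{-\sigma t}\sum_yf(y)\eta_t^D(y)\,dt,\qquad F_D(x):=\EE_x\big[e^{-\sigma\tau_D};\tau_D<\infty\big].$$
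Let $f_D(y)$ be $\kappa$ times the number of neighbours of $y$ outside $D$. Then $X_D:=G_Df_D$ is the expected discounted number of particles which leave $D$. Outside $D$ we set $X_D=F_D=1$.

\begin{lemma}\label{apriori}
Suppose that the birth rates in $D$, which may depend on time, are at most $M$, where $M\ge1$. Then $\EE_\eta\eta_t^D(y)\le3KM$ for all $\eta$ and all $t\ge1$. If $\eta$ is a single particle, this holds for all $t\ge0$. For constant rates, $\eta^D$ dies out a.s., and $\sup_\eta\EE_\eta\int_1^\infty|\eta^D_t|\,dt<\infty$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $u(t,y):=\EE_\eta\eta_t^D(y)$ satisfies
$$\partial_tu\le\kappa\Delta u+(M+1)u-u^2/K.$$
Both $K(M+1)+K/t$ and $K(M+1)$ are supersolutions, which proves the two bounds. Hence, from any $\eta$, at most $6KM|D|$ particles are present at time $1$ with probability at least $1/2$. From each of these finitely many states, extinction within one more unit of time has positive probability. So the extinction time has an exponential tail, uniformly in $\eta$. Finally, $\EE_\eta|\eta_t^D|\le 3KM|D|\,\PP_\eta(\eta^D_{t-1}\ne0)$.
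\end{proof}

The next lemma replaces the resolvent identities of the linear theory. A maximum over the empty set is zero.

\begin{lemma}\label{clans}
Let $B,D$ be finite sets and $f\ge0$.
\begin{itemize}
\item[(i)] $\EE_\eta\int_0^\infty e^{-\sigma t}\sum_yf(y)\eta_t^D(y)\,dt\le\sum_x\eta(x)G_Df(x)$.
\item[(ii)] For $x\in B\cap D$,
$$G_Df(x)\le G_{B\cap D}f(x)+X_B(x)\max_{D\cap\partial B}G_Df .$$
If moreover $B\subset D$, then $X_D(x)\le X_B(x)\max_{\partial B}X_D$ and $F_D(x)\le X_B(x)\max_{\partial B}F_D$.
\item[(iii)] If $x\in B\subset D$ and $f$ vanishes on $B$, then
$$G_Df(x)\le 2d\kappa\,G_D1(x)\max_{D\cap\partial B}G_{D\setminus B}f .$$
\end{itemize}
\end{lemma}

\begin{proof}
Divide the particles into clans, ordered by their time of foundation, and let offspring belong to the clan of their parent. If the clans have $n_1,n_2,\dots$ particles at a site, let each particle of clan $i$ there die at rate
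\begin{equation}\label{rates}
\beta+\frac{n_i-1}{K}+\frac{2(n_1+\dots+n_{i-1})}{K}.
\end{equation}
The total death rate is $\beta n+n(n-1)/K$ with $n=\sum n_i$, so the total population has the correct law. The first clan does not feel the others. Every other clan evolves like our process with additional deaths. It is therefore dominated by a copy of our process started from its founder.

For (i), let each initial particle found a clan.

For (ii), let a particle of the first clan found a new clan when it leaves $B$. The first clan is then $\eta^{B\cap D}$. The founders appear on $\partial B$, and their expected discounted number is at most $X_B(x)$. Summing over clans gives the bounds on $G_Df$ and $X_D$. For $F_D$ we also use that $e^{-\sigma\tau_D}$ is at most the sum of the same quantity over the new clans.

For (iii), let the first clan consist of all particles which are currently in $B$, and let every particle which jumps from $B$ to $D\setminus B$ found a new clan. Each new clan is dominated by a copy of $\eta^{D\setminus B}$. The expected discounted number of founders is at most $2d\kappa\,G_D1(x)$.
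\end{proof}

For a comparison from below, call {\it free system} the branching random walk with death rate $\beta+\eps$ and no competition.

\begin{lemma}\label{free}
Discard particles of the free system by a non-anticipating rule, in such a way that no site ever holds more than $\eps K$ particles. Then the remaining population can be coupled below $\eta_t$.
\end{lemma}

\begin{proof}
Use (\ref{rates}) with two clans, and let the initial particle belong to the first. Move each particle of the first clan to the second at rate $\eps-(n_1-1)/K\ge0$, and also whenever the rule discards it. The first clan is then the required population.
\end{proof}

\section{Extinction}

Put $g:=d+2$, $J:=2g$ and $b:=2dg^2$. Define
$$s_0:=\lceil(\log K)^a\rceil,\qquad s_{n+1}:=s_n^g,\qquad \mathcal L_n:=\log(Ks_n),\qquad M_n:=\mathcal L_n^{2/\theta}.$$
Since $\mathcal L_n\le2s_n^{1/a}$, we can fix the constant $a$ so large that, for large $K$,
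\begin{equation}\label{sn}
\big(\eps^{-1}\ell^dM_n^2\mathcal L_n\big)^2\le s_n\qquad\text{for all }n\ge0 .
\end{equation}
The goal of this section is the following statement, valid for all $d\ge1$.

\begin{proposition}\label{upper}
Let $1\le R\le K$ be an integer. Suppose that either $\sigma=e^{-R}$, or $R=K$ and $\sigma=0$. If $\beta\ge h(Rs_0^{b+2})+2\eps$, then $\mu$-a.s.
$$F_{B(0,r)}(0)\le e^{-\eps r/8}\qquad\text{for all large integers }r .$$
\end{proposition}

\subsection{Mesoscopic scales}
Let $L:=Rs_0^{b+2}$, and define high sites with $E=h(L)$. By Lemma \ref{ims}, a site is high with probability at most $(2\ell/L)^d$. Moreover, Lemma \ref{ct} applies on any finite set once $v$ has been replaced by $0$ at its high sites.

Let $R_n:=Rs_n$. By (\ref{sn}) we have $\eps R_n\ge\mathcal L_n^2$. Hence
\begin{equation}\label{small}
e^{-\eps R_n/4}\ \text{ is smaller than any fixed negative power of }Ks_n .
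\end{equation}
Define $\alpha_0:=\eps/2$ and $\alpha_{n+1}:=\alpha_n-(8J+5)/s_n$. By (\ref{sn}), $\alpha_n\ge\eps/4$ for all $n$.

An {\it $n$-cell} is a cube $R_nz+\{0,\dots,R_n-1\}^d$ with $z\in\Z^d$. Its {\it neighbourhood} is the concentric cube made of $3^d$ such cells. An $n$-cell is {\it good} if
$$X_{B(y,R_n)}(y)\le e^{-\alpha_nR_n}\qquad\text{for all of its sites }y,$$
and {\it bad} otherwise. This depends only on the values of $v$ in its neighbourhood. An $(n+1)$-cell is {\it regular} if the following hold in its neighbourhood.
\begin{itemize}
\item[(a)] There are no $J+1$ bad $n$-cells with pairwise disjoint neighbourhoods.
\item[(b)] $v\le M_n$.
\item[(c)] Every $n$-cell contains at most $3(2\ell s_n)^d$ high sites.
\end{itemize}
By (a), the bad $n$-cells there are covered by $J$ cubes, each made of $5^d$ cells.

\subsection{The total occupation of a regular box}
In this subsection and the next, $x$ is a site of a regular $(n+1)$-cell, and
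$$D:=B(x,R_{n+1}),\qquad \Theta:=\exp(Rs_n^{d+1})=\exp(R_{n+1}/s_n).$$

\begin{lemma}\label{occ}
We have $2d\kappa\max_DG_D1\le\Theta$.
\end{lemma}

\begin{proof}
Let $\Gamma:=3KM_n|D|$, so that $\log\Gamma\le C\mathcal L_n$. If $\sigma=e^{-R}$, Lemma \ref{apriori} gives $G_D1\le\Gamma e^R$, which is enough. So let $\sigma=0$ and $R=K$.

Fix $y_0\in D$. Let $S$ be the part of $D$ covered by the bad $n$-cells and by the $n$-cell of $y_0$. Put
$$S_1:=\{y\in D:\operatorname{dist}(y,S)<R_n\},\qquad S_2:=\{y\in D:\operatorname{dist}(y,S)\le2R_n\}.$$
Let $\mathcal H$ be the set of high sites of $S_2$. Since $S_2$ meets at most $(J+1)9^d$ cells, (c) gives $|\mathcal H|\le C(\ell s_n)^d$. Let $T:=2\eps^{-1}\log(8\Gamma|D|)\le C\mathcal L_n/\eps$. Call a configuration {\it cleared} if it has at most $4\Gamma$ particles and none of them is in $S_1$.

\medskip
\noindent{\it Step 1.} We claim that for every initial configuration $\eta$,
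\begin{equation}\label{clear}
\PP_\eta(\eta^D_{T+1}\text{ is cleared})\ \ge\ \delta:=\tfrac14\exp\big(-\tfrac12Ks_n^{d+1}\big).
\end{equation}
Let $\tilde\PP$ be the law of the process in which births on $\mathcal H$ are suppressed during $[1,T+1]$, and let
$$W:=\int_1^{T+1}\sum_{y\in\mathcal H}v(y)\eta_t^D(y)\,dt.$$
The probability under $\PP_\eta$ of being cleared at time $T+1$, without any such birth, equals $\tilde\EE[e^{-W};\ \eta^D_{T+1}\text{ is cleared}]$. Lemma \ref{apriori} applies under $\tilde\PP$. Together with (\ref{sn}) it gives
$$\tilde\EE W\le3KM_n^2T|\mathcal H|\le\tfrac18Ks_n^{d+1},\qquad \tilde\EE|\eta_{T+1}^D|\le\Gamma .$$

During $[1,T+1]$, the function $u(t,y):=\tilde\EE\eta_t^D(y)$ is a subsolution on $S_2$ of the linear equation with potential $v1_{\mathcal H^c}-\beta$ and a source term coming from $D\setminus S_2$. The source has total mass at most $2d\kappa\Gamma$, and it is supported at distance more than $R_n$ from $S_1$. By Duhamel's formula, Lemma \ref{ct} and (\ref{small}),
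$$\sum_{y\in S_1}u(T+1,y)\le|D|\,\Gamma\Big(e^{-\eps T/2}+4d\kappa\eps^{-1}e^{-\eps R_n}\Big)\le\frac14 .$$
We apply Markov's inequality three times. With $\tilde\PP$-probability at least $1/4$, the final configuration is cleared and $W\le\frac12Ks_n^{d+1}$. This proves (\ref{clear}).

\medskip
\noindent{\it Step 2.} Let $\Psi(\eta):=\EE_\eta\int_1^\infty\sum_{y\in S}\eta_t^D(y)\,dt$ and $\Psi^*:=\sup_\eta\Psi(\eta)$. By Lemma \ref{apriori}, $\Psi^*<\infty$ and $G_D1_S\le\Gamma+\Psi^*$.

A site $y\in D\setminus S_1$ lies in a good cell, and $B(y,R_n)$ does not meet $S$. So Lemma \ref{clans}(ii) gives
$$G_D1_S(y)\le e^{-\alpha_nR_n}(\Gamma+\Psi^*).$$
By Lemma \ref{clans}(i) and (\ref{small}), it follows that $\Psi\le(\Gamma+\Psi^*)/2$ on cleared configurations. The Markov property at time $T+1$ and (\ref{clear}) now give, for every $\eta$,
$$\Psi(\eta)\le\Gamma(T+1)+\EE_\eta\Psi(\eta_{T+1}^D)\le\Gamma(T+2)+(1-\delta/2)\Psi^* .$$
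Thus $\Psi^*\le2\Gamma(T+2)/\delta$, and $G_D1_{\{y_0\}}\le3\Gamma(T+2)/\delta$. Summing over $y_0\in D$,
$$\log\big(2d\kappa\max_DG_D1\big)\le C\mathcal L_n+\tfrac12Ks_n^{d+1}\le Ks_n^{d+1}.\qedhere$$
\end{proof}

\subsection{From one scale to the next}

\begin{lemma}\label{step}
A regular $(n+1)$-cell is good.
\end{lemma}

\begin{proof}
Call an integer $r\in[0,R_{n+1})$ {\it blocked} if $r=0$ or if the sphere $\{\|y-x\|=r\}$ meets a bad $n$-cell. The other integers form at most $J+1$ maximal intervals $[r_1,r_2)$. Their total length is at least $R_{n+1}-5JR_n-1$.

Fix one of these intervals. Let $U:=B(x,r_2)\setminus B(x,r_1)$ and $f:=f_{B(x,r_2)}$. Then $f\le2d\kappa$, and within $B(x,r_2)$ it is supported on the sphere of radius $r_2-1$. If $y\in U$ and $\|y-x\|<r_2-R_n$, then $y$ lies in a good cell and $f$ vanishes on $B(y,R_n)$. Lemma \ref{clans}(ii) gives
$$G_Uf(y)\le e^{-\alpha_nR_n}\max\{G_Uf(y'):\ y'\in U,\ \|y'-y\|=R_n\}.$$
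Starting at radius $r_1$, we can iterate this at least $(r_2-r_1)/R_n-1$ times. We then bound the last term by $\Theta$, using Lemma \ref{occ} and monotonicity in the domain. By Lemma \ref{clans}(iii) and Lemma \ref{occ} again,
$$X_{B(x,r_2)}(y)\le\Theta^2e^{-\alpha_n(r_2-r_1-R_n)}\qquad\text{for all }y\in B(x,r_1).$$

The set $\partial B(x,r_2)$ lies in the inner box of the next interval, if there is one. We apply Lemma \ref{clans}(ii) successively to the boxes $B(x,r_2)$, and use $X_D\le\Theta$ at the end. This yields
$$X_D(x)\le\Theta^{2J+3}\exp\big(-\alpha_n(R_{n+1}-(6J+2)R_n)\big).$$
Since $\alpha_n\le1$ and $R_n\le R_{n+1}/s_n=\log\Theta$, the right-hand side is at most $e^{-\alpha_{n+1}R_{n+1}}$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}
Let $P_n$ be the probability that an $n$-cell is bad. We show by induction that $P_n\le s_n^{-b}$.

Suppose that the neighbourhood of a $0$-cell has no high site. Dropping the competition and using Lemma \ref{ct} and (\ref{small}), we get for each of its sites
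$$X_{B(y,R_0)}(y)\le 4d\kappa\eps^{-1}(2R_0)^de^{-\eps(R_0-1)}\le e^{-\alpha_0R_0}.$$
Therefore $P_0\le(6\ell R_0/L)^d\le s_0^{-b}$.

Sites in one residue class modulo $2\ell$ are high independently of each other. The expected number of high sites in an $n$-cell is at most $(2\ell R_n/L)^d\le s_n^d$. By Chernoff's bound, a given class contains more than $3s_n^d$ of them with probability at most $e^{-s_n^d}$. Lemma \ref{step} and (\ref{tail}) then give
$$P_{n+1}\le\big((3s_{n+1})^dP_n\big)^{J+1}+C(3R_{n+1})^de^{-\mathcal L_n^2}+(6\ell s_{n+1})^de^{-s_n^d}.$$
If $P_n\le s_n^{-b}$, the first term is at most $s_n^{-b(J+1)/2}=s_{n+1}^{-b}s_n^{-b/2}$. The other two are smaller than any fixed negative power of $s_n$. This completes the induction.

Since $\sum_n s_{n+2}^dP_n\le\sum_ns_n^{-dg^2}<\infty$, almost surely all $n$-cells meeting $B(0,R_{n+2})$ are good for all large $n$. Let $R_{n+1}\le r\le R_{n+2}$. We apply Lemma \ref{clans}(ii) to $F_{B(0,r)}$, with the boxes $B(y,R_n)$, a total of $\lfloor r/R_n\rfloor$ times. As $F_{B(0,r)}\le1$, we obtain
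$$F_{B(0,r)}(0)\le e^{-\alpha_nR_n\lfloor r/R_n\rfloor}\le e^{-\eps r/8}.\qed$$

\section{Survival}

\begin{proposition}\label{lower}
Let $d\ge2$. There is a constant $C_1$ such that the following holds for large $K$. If $\log K\le L\le K(\log K)^{-C_1}$ and $\beta\le h(L)-3\eps$, then $\mu$-a.s., with positive $\PP_0$-probability,
$$\liminf_{t\to\infty}\mathcal R_t/t\ge\exp\big(-L(\log K)^{C_1}\big).$$
\end{proposition}

We use a classical fact about oriented site percolation, with steps from $(i,k)$ to $(i,k+1)$ and $(i+1,k+1)$; see \cite{durrett}. There is $p_*<1$ such that at density $p_*$, with positive probability, the cluster of the origin is infinite and its rightmost point $i_k$ at level $k$ satisfies $\liminf i_k/k\ge1/2$.

\subsection{A chain of islands}
Let $M:=(\log K)^{2/\theta}$. An {\it island} is a box $B=B(x,\ell)$ on which $v\le M$ and such that $\lambda_0(B)>h(L)-\eps$. By Lemma \ref{ims}(ii) and (\ref{tail}), a given box is an island with probability at least $L^{-d}/2$. For an island,
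$$\beta+2\eps\le\lambda_0(B)\le M.$$
Its {\it peak} is a site where the normalized positive principal eigenfunction $\psi$ is maximal. Thus $\psi^2\ge1/V$ at the peak, where $V:=(2\ell-1)^d$.

Tile $\Z^d$ by cubes of side $R:=2\ell\lceil c_1L\rceil$. The cubes contain islands independently, each with probability at least $1-e^{-c_1^d/2}$. Fix $c_1$ so that this is at least $p_*$. Since $d\ge2$, there is $\mu$-a.s.\ an infinite sequence of cubes $Q_0,Q_1,\dots$ which all contain an island, with $Q_{i+1}$ equal to $Q_i+Re_1$ or $Q_i+Re_2$. Choose one island in each $Q_i$, and call its peak $x_i$.

In the rest of this section we work with the free system, and we describe a rule for discarding particles.

\subsection{Growth on one island}
Time is divided into {\it rounds} of length $T:=\eps^{-1}\log(3V)$.

\begin{lemma}\label{family}
There is an integer $I\le(\log K)^C$ with the following property. Start one particle at the peak of an island. By discarding particles, we can keep its family inside the island and of size at most $I$ during one round, while the mean number of its members at the peak at the end of the round is at least $2$.
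\end{lemma}

\begin{proof}
Let $B$ be the island and $x$ its peak. Discard the particles which leave $B$, and discard every particle at the additional rate $\lambda_0(B)-\beta-2\eps$. The mean kernel $k_t$ is then that of $e^{t(\kappa\Delta+v-\lambda_0(B)+\eps)}$ on $B$. So $k_t\le3V$ for $t\le T$, and $k_T(x,x)\ge e^{\eps T}\psi(x)^2\ge3$.

Let $Y$ be the number of particles at $x$ at time $T$, and let $Z$ be the number of births before $T$. Then $\EE Y\ge3$, and
$$\EE Y^2=k_T(x,x)+2\int_0^T\sum_zk_s(x,z)v(z)k_{T-s}(z,x)^2\,ds,\qquad \EE Z=\int_0^T\sum_zk_s(x,z)v(z)\,ds.$$
Both are at most $I_0:=3V+2TMV(3V)^3$. Let $I:=\lceil I_0^2\rceil$, and discard the whole family at its $I$-th birth. By the Cauchy--Schwarz and Markov inequalities, this lowers the mean of $Y$ by
$$\EE[Y;Z\ge I]\le(I_0^2/I)^{1/2}\le1.\qedhere$$
\end{proof}

Suppose that $k$ particles are at the peak at the start of a round. We treat their families independently as in Lemma \ref{family}, and at the end of the round we keep only particles at the peak. By Hoeffding's inequality,
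\begin{equation}\label{hoef}
\text{more than $3k/2$ particles remain with probability at least }1-e^{-k/(2I^2)}\ge\frac1{4I^2}.
\end{equation}
A {\it colony} is a group of $n:=\lfloor\eps K/(4I)\rfloor$ particles at a peak. By (\ref{hoef}), except with probability $e^{-n/(2I^2)}$, one round reproduces the colony and yields a spare particle as well.

\subsection{Colonization of the next island}
An {\it attempt} starts with one particle at $x_i$. During one round this particle must follow a fixed shortest path to $x_{i+1}$, and its offspring are discarded. If it deviates or does not arrive, it is discarded too. The path has length $r\le(d+1)R$ and lies in $Q_i\cup Q_{i+1}$. This part succeeds with probability
$$e^{-(2d\kappa+\beta+\eps)T}\frac{(\kappa T)^r}{r!}\ge e^{-(2d\kappa+M)T}r^{-r}.$$
We then run $j:=\lceil\log_{3/2}n\rceil$ rounds at $x_{i+1}$, keeping at most $n$ particles after each. By (\ref{hoef}), they end with a colony with probability at least $(4I^2)^{-j}$. The quantities $\ell,M,T,I,j$ and $\log r$ are bounded by powers of $\log K$. So an attempt succeeds with probability at least
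$$\zeta:=\exp\big(-L(\log K)^C\big).$$

A {\it stage} starts with a colony at $x_i$ and lasts $s:=1+k_0(j+1)\lceil1/\zeta\rceil$ rounds, where $k_0$ is a constant. The colony is maintained throughout. Its spare particles are used for consecutive attempts until one succeeds, and from then on the new colony at $x_{i+1}$ is maintained too. All other particles are discarded. The stage ends with colonies at both $x_i$ and $x_{i+1}$, except with probability at most
$$e^{-k_0}+2s\,e^{-n/(2I^2)} .$$
We have $\log s\le L(\log K)^C$ and $n/I^2\ge K(\log K)^{-C}$. Thus we can choose $k_0$ and $C_1$ so that this failure probability is at most $1-p_*$.

\subsection{Proof of Proposition \ref{lower}}
With positive probability the initial particle walks to $x_0$ and builds a colony there. From then on, we start a stage from every existing colony, all at the same time. When the stages end, we keep one colony at each peak which has received one, discard all other particles, and repeat.

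A stage started at $x_i$ involves at most $2nI$ particles at any time, all in $Q_i\cup Q_{i+1}$. So no site holds more than $4nI\le\eps K$ particles, and Lemma \ref{free} applies.

Given the past, simultaneous stages are independent. The set of pairs $(i,k)$ such that $x_i$ carries a colony after $k$ stages therefore dominates the cluster of the origin in oriented percolation of density $p_*$. Since $\|x_i-x_0\|\ge(i/2-1)R$, we get with positive probability
$$\liminf_{t\to\infty}\frac{\mathcal R_t}{t}\ge\frac{R}{4sT}\ge\exp\big(-L(\log K)^{C_1}\big),$$
after increasing $C_1$ if necessary. \qed

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{th1}}
If $\mathcal R_t\to\infty$, the population survives. So Proposition \ref{lower} with $L=K(\log K)^{-C_1}$ gives the lower bound.

For the upper bound, let $\beta\ge h(Ks_0^{b+2})+2\eps$. Proposition \ref{upper} with $R=K$ and $\sigma=0$ shows that $\PP_0(\tau_{B(0,r)}<\infty)\to0$ as $r\to\infty$. On the event $\{\tau_{B(0,r)}=\infty\}$ the process coincides with $\eta^{B(0,r)}$, which dies out by Lemma \ref{apriori}. Hence extinction is certain. Finally, $s_0^{b+2}\le(\log K)^C$. \qed

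\subsection{Proof of Theorem \ref{th2}}
Part (i) follows from Proposition \ref{lower}. For part (ii), take $R:=\lfloor Ls_0^{-b-2}\rfloor$ and $\sigma:=e^{-R}$ in Proposition \ref{upper}. For large $r$ and $t=\eps r/(16\sigma)$,
$$\PP_0(\mathcal R_t\ge r)\le e^{\sigma t}F_{B(0,r)}(0)\le e^{-\eps r/16}.$$
By the Borel--Cantelli lemma, $\limsup\mathcal R_t/t\le16\eps^{-1}e^{-R}$ a.s. If the constant $C$ of the theorem is large enough, then $R\ge\log K$ and $R\ge2L(\log K)^{-C}$. The claim follows. \qed

\subsection{Proof of the corollaries}
Corollary \ref{co1} follows from Theorem \ref{th1} and Proposition \ref{quenched} below, both applied with $A+1$ in place of $A$.

In each case of Corollary \ref{co2}, it is known that $\mu$-a.s., as $t\to\infty$, $q(t)$ equals the stated right-hand side with $K$ replaced by $t$. For (i) and (ii) this is due to G\"artner and Molchanov \cite[Section 2]{gm}. For (iii) it is \cite[Theorem 1.5]{bk}, where the variational constant is evaluated by the Faber--Krahn inequality. Replacing $K$ by $K(\log K)^{\pm C}$ changes these expressions only within the stated errors. We conclude by Corollary \ref{co1} with $A=2$. \qed

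\appendix
\section{The quenched growth rate}

The following estimate is of a standard kind. We prove it because we need it without assumptions on the regularity of the law.

\begin{proposition}\label{quenched}
For every $A>0$ there is a constant $C$ such that, $\mu$-a.s.\ for all large $t$,
$$h\big(t(\log t)^{-C}\big)-(\log t)^{-A}\le q(t)\le h\big(t(\log t)^{C}\big)+(\log t)^{-A}.$$
\end{proposition}

\begin{proof}
Let $K$ run through the powers of $2$, let $K\le t\le2K$, and keep the notation (\ref{epsl}). By (\ref{tail}), a.s.\ $\max_{\|x\|\le k}v(x)\le(\log k)^{2/\theta}$ for all large $k$. We use the Feynman--Kac formula for $m(0,t)$.

For the upper bound, let $r:=\lceil K(\log K)^{2+2/\theta}\rceil$ and $L:=r\ell(\log K)^2$. By Lemma \ref{ims}(ii), the box $B(0,r)$ contains a site which is high at level $h(L)$ with probability at most $(4/\log^2K)^d$. This is summable along powers of $2$. So, by Lemma \ref{ims}(i), a.s.\ for large $K$ the paths which stay in $B(0,r)$ contribute at most $(2r)^de^{t(h(L)+\eps)}$. The paths with exactly $k\ge r$ jumps contribute at most
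$$(2d\kappa et/k)^ke^{t(\log k)^{2/\theta}}\le e^{-k}.$$
Hence $q(t)\le h(L)+2\eps$.

For the lower bound, let $L:=K(\log K)^{-C}$ and $r:=\lceil4\ell L\log K\rceil$. The box $B(0,r)$ contains at least $(L\log K)^d$ disjoint boxes of radius $\ell$. By Lemma \ref{ims}(ii), one of them has $\lambda_0>h(L)-\eps$, except with probability at most $1/K$. So a.s.\ this happens for all large $K$, and then $h(L)\le(\log K)^{2/\theta}+\eps$. Force the walk to be, at time $1$, at the maximum of the principal eigenfunction of that box, and to remain in the box afterwards. This gives
$$m(0,t)\ge e^{-2dr\log K}(2\ell)^{-d}e^{(t-1)(h(L)-\eps)}.$$
If $C$ is large enough, it follows that $q(t)\ge h(L)-2\eps$.
\end{proof}

\end{document}
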